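\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\T{{\mathrm T}}
\def\ii{{\mathrm i}}
\def\Var{\operatorname{Var}}
\def\vol{\operatorname{vol}}
\def\G{\mathcal G}
\def\Sep{\mathcal S}
\def\sumi{\sum_{i=1}^n}
\def\adj{{\rm adj}}
\def\inter{{\rm interact}}

\title{\bf Optimal allocation without randomization: Asymptotic normality and model-robust inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An experimenter who knows the covariates in advance can use the allocation that minimizes their imbalance instead of drawing one at random. The sampling distribution of the resulting estimator has not been established without a model for the outcomes. The theory of rerandomization stops at polynomially small acceptance probabilities, whereas the optimum is one allocation among exponentially many. We determine this distribution for randomly sampled units with smoothly distributed covariates and an arbitrary outcome regression. Under the exactly optimal allocation, the difference in means is asymptotically normal with the variance of the best linear regression adjustment. The result covers general norms of imbalance, nonlinear functions of the covariates and, for equal groups, up to $o(n/\log n)$ covariates. We give a consistent variance estimator and show that the least squares standard error is valid for equal groups. Balancing moments of growing order attains the semiparametric efficiency bound with no smoothness of the regression function. Smoothness of the covariate distribution, however, cannot be dropped: with one covariate taking three values, the optimal allocation can make the estimator inconsistent.
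\end{abstract}

\section{Introduction}

Whether treatments should be allocated at random or so as to make the groups as alike as possible is one of the oldest questions in experimental design \citep{Student1938}. The case for optimization has been renewed by \citet{BJK2015}, \citet{Kasy2016} and \citet{Kallus2018}, who choose the allocation that minimizes a measure of covariate imbalance. The gain is clear when the outcome regression is linear in the balanced quantities. When it is not, the optimizer may create imbalance in whatever the criterion omits. Fear of this effect is a main argument against optimal designs \citep{Banerjee2020,Kapelner2021}.

Rerandomization \citep{MR2012} lies between the two positions and has a developed theory. \citet{LDR2018} found the limit law of the difference in means for a fixed acceptance threshold. \citet{WL2022} let the acceptance probability tend to zero, and \citet{WL2023} treated the best of many random draws. Both require the acceptance probability to dominate a Berry--Esseen error, so it can be only polynomially small. The precision of perfect balance is then reached with $o(\log n)$ covariates.

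Much less is known about the optimum itself. Its randomization distribution has at most two atoms, so inference must rest on the sampling of the units \citep{JRS2021,WL2022}. \citet{Kallus2018} controls the error when the regression function belongs to, or is approximated by, the balanced class. \citet{AKK2026} study binary outcomes under a balance condition on the design. The closest work is \citet{SJ2020}, who propose a normal approximation for the optimal Mahalanobis design, motivated by the behavior of the law of \citet{LDR2018} at small thresholds. To turn this into a theorem one must interchange two limits, and we show that the interchange can fail. We know of no proof of a limit law for the exact optimum under an arbitrary outcome regression, even with one covariate.

Two questions therefore remain. (i) What is the distribution of the estimator under the exactly optimal allocation when no outcome model is assumed? (ii) Can its variance be estimated, although the design contains essentially no randomization?

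We answer both, starting from an idea that \citet{MTL2020} used for covariate-adaptive randomization. They replace the potential outcomes by transformed outcomes, from which a linear projection on the covariates has been removed, and obtain a limit law that does not depend on the assignment mechanism. They do not consider optimized allocations. Their argument also needs the assignment to be conditionally independent of the outcomes given finitely many strata, which fails here. We use the same transformed outcomes and show that their orthogonality to the covariates can replace conditional independence. It makes the estimation error of an allocation asymptotically independent of its imbalance, even at the exponentially small scale of the optimum.

The second ingredient comes from random number partitioning. Poisson limits for the smallest imbalances were proved by \citet{BCP2001}, \citet{BK2007} and \citet{BCMN2009}, and the order of the minimum in growing dimension by \citet{TMR2020}. We borrow the method of factorial moments, and the classification of tuples of allocations by rank, from \citet{BCMN2009}. Fourier inversion for conditional limits is classical \citep{Holst1981}. Our additions are the joint law of imbalance and estimation error, and a conditioning on rounded data. The latter handles growing dimension, dependent coordinates and data-dependent criteria.

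Section 2 sets out the design and the assumptions. Section 3 gives the limit law and the variance estimators. Section 4 treats moments of growing order, and Section 5 discrete covariates. Section 6 discusses the scope of the results. Proofs are in the Appendix.

\section{Framework and notation}

For each $n$, the units $(Y_i(1),Y_i(0),X_i)$, $i=1,\dots,n$, are independent and identically distributed, with a law that may depend on $n$. Here $Y_i(1)$ and $Y_i(0)$ are potential outcomes. The vector $X_i\in\mathbb R^p$ contains the quantities to be balanced, which may be baseline covariates or functions of them. The target is $\tau=E\{Y(1)-Y(0)\}$, and its sample version is $\tau_n=n^{-1}\sumi\{Y_i(1)-Y_i(0)\}$.

A fixed number $n_1$ of units is treated, with $\pi=n_1/n$ bounded away from $0$ and $1$. Let $\Omega=\{a\in\{0,1\}^n:\sum_i a_i=n_1\}$, $N=|\Omega|$ and $s=\{\pi(1-\pi)\}^{1/2}$. For an allocation $a$, put
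$$
\xi_i(a)=\frac{a_i-\pi}{s},\qquad S(a)=\sumi \xi_i(a)X_i .
$$
On $\Omega$, the difference between the covariate means of the two groups is $S(a)/(ns)$. We measure imbalance by $\|S(a)\|$, where the norm $\|\cdot\|$ may depend measurably on $X_1,\dots,X_n$.

When $\pi=1/2$, an allocation and its mirror image $1-a$ have the same imbalance, and we retain one member of each such pair by an independent fair coin. Put $\nu=2$ in this case and $\nu=1$ otherwise. Order the $N/\nu$ retained allocations by increasing imbalance, with ties broken arbitrarily, as $a_{(1)},a_{(2)},\dots$. The \emph{optimal design} uses $A=a_{(1)}$, and the observed outcome is $Y_i=Y_i(A_i)$.

A norm of $S(a)$ remains a norm of $S(a)$ after an invertible affine change of the covariates. We therefore assume that $E(X)=0$ and $E(XX^\T)=I$; the experimenter need not know this standardization. We write $|\cdot|$ for the Euclidean norm. The quantities $p,q,\kappa,D\ge1$ may depend on $n$.

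\begin{assumption}\label{as:mom}
The fourth central moments of $Y(1)$ and $Y(0)$ are bounded, $E(v^\T X)^4\le\kappa$ for all $|v|=1$, and $\max_i|X_i|^2=o_p(n/\log n)$.
\end{assumption}

\begin{assumption}\label{as:smooth}
$|E\exp(\ii v^\T X)|\le1-1/\kappa$ for all $|v|\ge1$, and $X_1+\dots+X_q$ has a density bounded by $D$.
\end{assumption}

\begin{assumption}\label{as:rate}
With $\ell=qp\log n+\log D$, we have $(\kappa^2+q)\ell=o(n)$ and $(1-2\pi)^2\kappa p^2=o(n)$.
\end{assumption}

\begin{assumption}\label{as:norm}
There are constants $w_n=o(n/p)$ and $w_n'=o(1/p)$ such that, with probability tending to one, the following holds for all $x\ne0$. First, $e^{-w_n}\le\|x\|/|x|\le e^{w_n}$. Second, moving each $X_i$ by at most $n^{-2}$ changes $\log\|x\|$ by at most $w_n'$.
\end{assumption}

Nothing is assumed about the form of the outcome regression. The conditions on $X$ in Assumptions \ref{as:mom}--\ref{as:rate} hold in two basic settings.

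\emph{(a) A fixed law.} It suffices that $X$ have finite fourth moments and that some convolution power of its law have a bounded density. The first part of Assumption \ref{as:smooth} then follows from the Riemann--Lebesgue lemma. Allowing $q>1$ admits nonlinear functions of the covariates, which have no joint density. Examples are $(U,U^2)$ for normal $U$, with $q=5$, and the monomials up to a fixed degree in a bounded vector with bounded density (Section \ref{sec:pfpoly}).

\emph{(b) Growing dimension.} Let $X$ be a rotation of a vector with independent, uniformly sub-Gaussian coordinates whose densities are uniformly bounded. Then $\kappa=O(1)$, $q=1$ and $\log D=O(p)$. We may take $p=o(n/\log n)$ if $\pi=1/2$, and $p=o(\sqrt n)$ for any $\pi$.

Assumption \ref{as:norm} holds for every fixed norm when $p$ is fixed. It holds for the two-group criterion of \citet{BJK2015}, a weighted sum of absolute differences in standardized first and second moments. It also holds, for growing $p$, for the Mahalanobis distance
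$$
M(a)=n^{-1}S(a)^\T\hat\Sigma^{-1}S(a),
$$
where $\hat\Sigma$ is the sample covariance with divisor $n$. Indeed, $\hat\Sigma-I$ tends to zero in operator norm by Lemma \ref{lem:gram} below, and the stated perturbation changes $\hat\Sigma$ by $O_p(n^{-2})$.

{\bf Notation}. As in \citet{MTL2020}, put $\beta(1)=E\{XY(1)\}$, $\beta(0)=E\{XY(0)\}$ and $\beta=(1-\pi)\beta(1)+\pi\beta(0)$. The transformed outcomes are $r(1)=Y(1)-X^\T\beta$ and $r(0)=Y(0)-X^\T\beta$. Define
$$
\sigma^2=\frac{\Var\{(1-\pi)r(1)+\pi r(0)\}}{\pi(1-\pi)},\qquad \sigma_\tau^2=\Var\{Y(1)-Y(0)\},
$$
$$
V=\sigma^2+\sigma_\tau^2=\frac{\Var\{r(1)\}}{\pi}+\frac{\Var\{r(0)\}}{1-\pi}.
$$
We assume that $\sigma^2$ and $\sigma_\tau^2$ converge, and use the same symbols for their limits. Let $\hat\tau(a)$ be the difference in outcome means under allocation $a$, and let $\hat\tau=\hat\tau(A)$. Because $\pi$ is the allocation proportion, we write $\varpi=3.14159\ldots$.

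\section{Inference under the optimal allocation}

\subsection{Difference-in-means}

Our main result describes the best few allocations jointly.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:mom}--\ref{as:norm}, there are random variables
$\lambda_n=(N/\nu)(2\varpi n)^{-p/2}\exp\{o_p(p)\}$ with the following property. Put $R(a)=\lambda_n\vol\{x:\|x\|\le\|S(a)\|\}$. For every fixed $k$,
$$
\Big(\sqrt n(\tau_n-\tau),\ \big[R(a_{(j)}),\ \sqrt n\{\hat\tau(a_{(j)})-\tau_n\}\big]_{j\le k}\Big)
\xrightarrow{d}
\Big(\sigma_\tau \mathcal N_0,\ \big[\mathcal E_1+\dots+\mathcal E_j,\ \sigma \mathcal N_j\big]_{j\le k}\Big),
$$
where the $\mathcal N_j$ are standard normal, the $\mathcal E_j$ are standard exponential, and all are independent.
\end{theorem}

\begin{corollary}\label{cor:clt}
Under the same assumptions, $\sqrt n(\hat\tau-\tau)\xrightarrow{d}\mathcal N(0,V)$. The same limit holds if $A$ is drawn uniformly from the $k$ best allocations, for any fixed $k$.
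\end{corollary}

The variance $V$ is that of the regression estimator with interactions under complete randomization \citep{YT2001,Lin2013}. It equals $\Var\{Y(1)\}/\pi+\Var\{Y(0)\}/(1-\pi)-|\beta|^2/s^2$. To first order, optimization therefore never loses to complete randomization, and the choice of norm is irrelevant.

\begin{remark}
Set both potential outcomes equal to any baseline variable, observed or not, with a bounded fourth moment. Corollary \ref{cor:clt} shows that its asymptotic imbalance is no larger than under complete randomization. This does not contradict worst-case analyses in which the omitted variable is chosen after the sample is known.
\end{remark}

\begin{remark}
For the Mahalanobis criterion, Theorem \ref{thm:main} gives
$$
M(A)=2\{\nu\,(p/2)!\,R(A)/N\}^{2/p}\{1+o_p(1)\},
$$
which is $(p/e)N^{-2/p}\{1+o_p(1)\}$ when $p\to\infty$. The order $n/\log n$ in setting (b) is where perfect balance ceases to exist. For normal covariates and $p\le n-3$, $M(a)/n$ has the beta distribution with parameters $p/2$ and $(n-1-p)/2$, so $P\{M(a)\le1\}\le(e/p)^{p/2}$. By a union bound, when $p\ge2n/\log n$, with probability tending to one no allocation has $M(a)\le1$.
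\end{remark}

\subsection{Regression adjustment and variance estimation}

Let $\hat\tau_\adj$ be the least squares coefficient of $A_i$ in the regression of $Y_i$ on $(1,A_i,X_i)$, and let $\hat\sigma^2_\adj$ be its usual model-based variance estimator. Let $\hat\tau_\inter$ be the coefficient after adding the interactions $A_i(X_i-\bar X)$. Write $\hat\beta(1)$ and $\hat\beta(0)$ for the slopes fitted within the two groups, and put $\hat\beta=(1-\pi)\hat\beta(1)+\pi\hat\beta(0)$. With $\hat s_1^2$ and $\hat s_0^2$ the within-group sample variances of $Y_i-X_i^\T\hat\beta$, set
$$
\hat V=\hat s_1^2/\pi+\hat s_0^2/(1-\pi).
$$
This is the estimator of \citet{MTL2020} for a single stratum.

\begin{theorem}\label{thm:var}
Under Assumptions \ref{as:mom}--\ref{as:norm}, both $\hat\tau_\adj$ and $\hat\tau_\inter$ equal $\hat\tau+o_p(n^{-1/2})$, and $\hat V\xrightarrow{P}V$. If $\pi=1/2$, then also $n\hat\sigma^2_\adj\xrightarrow{P}V$.
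\end{theorem}

The last statement was known for simple randomization \citep{WOR2019} and for covariate-adaptive randomization \citep{MTL2020}. Theorem \ref{thm:var} shows that it survives the removal of randomization.

\subsection{Summary and recommendation}

Under the optimal design the three point estimators are asymptotically equivalent. When $V>0$, the interval $\hat\tau\pm z_{1-\alpha/2}(\hat V/n)^{1/2}$ has asymptotic coverage $1-\alpha$. For equal groups one may instead report the standard output of an analysis of covariance on the balanced quantities.

\section{Balancing moments of growing order}

Let $U$ be a baseline vector of fixed dimension $d_0$. The semiparametric efficiency bound for $\tau$ \citep{Hahn1998} is
$$
V_{\rm eff}=\frac{E[\Var\{Y(1)\mid U\}]}{\pi}+\frac{E[\Var\{Y(0)\mid U\}]}{1-\pi}+\Var[E\{Y(1)-Y(0)\mid U\}].
$$
Randomized matched pairs attain it under Lipschitz conditions \citep{BRS2022}. For a deterministic allocation, an $L^2$ approximation of the regression function is not enough by itself. The optimizer could align with the approximation error and amplify it by a factor $\sqrt n$. Theorem \ref{thm:main} rules this out.

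\begin{theorem}\label{thm:poly}
Let the law of $(Y(1),Y(0),U)$ be fixed, with outcomes having finite fourth moments, and let $\pi$ converge. Suppose that $U$ has a density on $[0,1]^{d_0}$ bounded above and away from zero. Let $A$ minimize the Mahalanobis distance of all monomials in $U$ of total degree $1,\dots,d$. If $d\to\infty$ and $d^{6d_0+9}\log n=o(n)$, then
$$
\sqrt n(\hat\tau-\tau)\xrightarrow{d}\mathcal N(0,V_{\rm eff}),\qquad \hat V\xrightarrow{P}V_{\rm eff}.
$$
\end{theorem}

We have not tried to optimize the exponent of $d$.

\section{Discrete covariates}

\subsection{Failure of the optimal allocation}

Assumption \ref{as:smooth} cannot simply be omitted, even for a single bounded covariate.

\begin{theorem}\label{thm:fail}
Let $n$ be even and $\pi=1/2$. Before standardization, let $X$ be uniform on $\{0,1,\sqrt2\}$, and let $Y(1)=Y(0)=1\{X=1\}$, so that $\tau=0$. Under the optimal design,
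$$
\liminf_{n\to\infty}P(|\hat\tau|\ge1/30)\ge1/4 .
$$
The estimators $\hat\tau_\adj$ and $\hat\tau_\inter$ are also inconsistent.
\end{theorem}

The optimizer searches for a good rational approximation of $\sqrt2$, and pays for it with imbalances of order $n$ at the individual values of $X$. The limit law of \citet{LDR2018} holds in this population for every fixed threshold. Thus the limits in the sample size and in the threshold do not commute in general.

\subsection{Optimization within strata}

The remedy is to stratify on the discrete covariates. Suppose that the law of the units is fixed and that there are finitely many strata, with probabilities $p_{[k]}>0$ and sample sizes $n_{[k]}$. In stratum $k$, treat $\lfloor\pi n_{[k]}\rfloor$ units, for a fixed $\pi$, using the optimal Mahalanobis allocation for the continuous covariates. Let $\tau_{[k]}$, $V_{[k]}$ and $\hat\tau_{[k]}$ be the stratum versions of $\tau$, $V$ and $\hat\tau$.

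\begin{corollary}\label{cor:str}
If the outcomes have finite fourth moments and the covariate law in each stratum is as in setting (a), then
$$
\sqrt n\Big(\sum_k\frac{n_{[k]}}{n}\hat\tau_{[k]}-\tau\Big)\xrightarrow{d}
\mathcal N\Big(0,\ \sum_kp_{[k]}\{V_{[k]}+(\tau_{[k]}-\tau)^2\}\Big).
$$
\end{corollary}

\section{Discussion}

For randomly sampled units with smoothly distributed covariates, the optimal allocation admits the same model-robust inference as regression adjustment in a randomized experiment. In practice, one should stratify on discrete covariates, optimize over continuous ones, and base standard errors on the transformed outcomes.

The results have three limits. First, they are statements about repeated sampling of units. They do not provide the finite-population guarantees of \citet{WL2022,WL2023}, which need no density and which no deterministic design can have. Second, they concern the exact optimum, which is hard to compute for large $n$. A local search selects allocations by a different mechanism and is not covered. Third, the criterion must be finite-dimensional for each $n$, so the general kernel criteria of \citet{Kasy2016} and \citet{Kallus2018} remain open. We have not studied finite-sample accuracy numerically.

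\appendix

\section{Proof of main results}

\subsection{Useful lemmas}

Positive constants $c,C$ may change from line to line and may depend on quantities declared fixed. Define
$$
\zeta_i=\big(1,\ X_i^\T,\ Y_i(1)-EY(1),\ Y_i(0)-EY(0)\big)^\T,\qquad
\gamma=s^{-1}(0,-\beta^\T,1-\pi,\pi)^\T,
$$
and $\Gamma=E(\zeta\zeta^\T)$. Both $|\gamma|$ and $\|\Gamma\|_{\rm op}$ are bounded. By the choice of $\beta$,
\begin{equation}\label{eq:orth}
\text{the first $p+1$ entries of $\Gamma\gamma$ vanish},\qquad \gamma^\T\Gamma\gamma=\sigma^2 .
\end{equation}

Round each coordinate of $\zeta_i$ down to a multiple of $n^{-3}$ to obtain $\bar\zeta_i$, so that $|\zeta_i-\bar\zeta_i|\le n^{-2}$. Let $\G$ be generated by $\bar\zeta_1,\dots,\bar\zeta_n$. Given $\G$, the units remain independent. Let $Z_i$ and $z_i$ be the first $p+1$ coordinates of $\zeta_i$ and $\bar\zeta_i$. Put
$$
b_i=n^{-1/2}\gamma^\T\bar\zeta_i,\qquad T(a)=\sumi\xi_i(a)b_i .
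$$
Since $\hat\tau(a)-\tau_n=(ns)^{-1}\sum_i\xi_i(a)\{(1-\pi)Y_i(1)+\pi Y_i(0)\}$ and $\sum_i\xi_i(a)=0$, uniformly over $a\in\Omega$,
\begin{equation}\label{eq:dec}
\sqrt n\{\hat\tau(a)-\tau_n\}=T(a)+\frac{\beta^\T S(a)}{s\sqrt n}+O(n^{-3/2}).
\end{equation}

By Assumption \ref{as:rate} we can choose $\delta>0$ and an integer $g$, depending on $n$, such that
\begin{equation}\label{eq:tune}
\kappa\delta^2\to0,\qquad n\delta^2/(\kappa\ell)\to\infty,\qquad g/q\to\infty,\qquad qg\log n=o(n).
\end{equation}

For an $m$-tuple $(a^1,\dots,a^m)$ of vectors in $\{0,1\}^n$, the \emph{pattern} of unit $i$ is the vector $(\xi_i(a^1),\dots,\xi_i(a^m))$. There are $2^m$ possible patterns, and they span $\mathbb R^m$. The tuple is \emph{rich} if every pattern occurs at least $2g$ times in $\mathcal I=\{1,\dots,\lfloor n/2\rfloor\}$. It is \emph{proper} if no two members are equal or, when $\pi=1/2$, mirror images. Rich tuples are proper.

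Let $P_*$ and $E_*$ refer to vectors with independent Bernoulli($\pi$) entries, independent of the data. Every $a\in\Omega$ has $P_*$-probability $\omega=\pi^{n_1}(1-\pi)^{n-n_1}$, and $N\omega\sim(2\varpi ns^2)^{-1/2}$ by Stirling's formula. Since $g=o(n)$, Chernoff's bound gives, for fixed $m$ and large $n$,
\begin{equation}\label{eq:poor}
P_*(\text{not rich})\le e^{-cn},\qquad \#\{\text{tuples in $\Omega^m$ that are not rich}\}\le N^me^{-cn}.
\end{equation}

The following lemmas hold under Assumptions \ref{as:mom}--\ref{as:rate}. They are proved at the end of the Appendix.

\begin{lemma}\label{lem:gram}
Fix $\eta>0$ and let $L=C_1\kappa/\eta$, for a large enough constant $C_1$. Then $\max_i|\zeta_i|^2=o_p(n/\log n)$,
$$
\Big\|\frac1n\sumi\zeta_i\zeta_i^\T-\Gamma\Big\|_{\rm op}=o_p(1),\qquad
\sup_{|v|=1}\frac1n\sumi\{(v^\T\zeta_i)^2-L\}_+\le\eta+o_p(1).
$$
The same statements hold for the $\bar\zeta_i$.
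\end{lemma}

\begin{lemma}\label{lem:dens}
Fix $m$. With probability tending to one, the following holds conditionally on $\G$. The sum of any $q$ of the $X_i$ has a density bounded by $e^{C\ell}$. Suppose that a tuple has $m$ linearly independent patterns, each occurring at least $q$ times outside a set $F$ of units. Then, given also $(X_i)_{i\in F}$, the vector $(S(a^1),\dots,S(a^m))$ has a density bounded by $e^{C\ell}$.
\end{lemma}

Let $\varphi(x)=E_*\exp(\ii x\xi_1)$. Its real part is at least $1/2$ on $[-1,1]$. Fix a smooth even function $\chi$ with values in $[0,1]$, equal to one on $[-1/2,1/2]$ and zero outside $[-1,1]$. Set $\rho=-\chi\log|\varphi|$. Then $0\le\rho\le\log2$ and $|\varphi|\le e^{-\rho}$ everywhere. For $u\in\mathbb R^{p+1}$, define
$$
H(u,t)=\sumi\rho(u^\T z_i+tb_i),\qquad J=\int_{|u|\le\delta}e^{-H(u,0)}\,du .
$$

\begin{lemma}\label{lem:central}
We have $J=(2\varpi/n)^{(p+1)/2}\exp\{o_p(p)\}$. Uniformly for $t$ in a bounded set, $\int_{|u|\le\delta}e^{-H(u,t)}du=O_p(J)$ and
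$$
\int_{|u|\le\delta}\Big|\prod_{i=1}^n\varphi(u^\T z_i+tb_i)-e^{-\sigma^2t^2/2-H(u,0)}\Big|\,du=o_p(J).
$$
\end{lemma}

Put $\alpha_n=(2\varpi s)^{-1}(2\varpi)^{-p}$ and $\Lambda=\alpha_nJ/\omega$. Lemma \ref{lem:central} gives $\Lambda=N(2\varpi n)^{-p/2}\exp\{o_p(p)\}$.

\begin{lemma}\label{lem:rich}
Fix $m$ and $t_0$. Uniformly over $|t_j|\le t_0$ and Borel subsets $B_j$ of the Euclidean unit ball,
$$
\sum_{\text{\rm rich tuples in }\Omega^m}e^{\ii\sum_jt_jT(a^j)}P\{S(a^j)\in B_j,\ j\le m\mid\G\}
=\Big\{e^{-\sigma^2\sum_jt_j^2/2}+o_p(1)\Big\}\prod_{j=1}^m\Lambda\vol(B_j).
$$
\end{lemma}

Let $\varepsilon=N^{-1/(2p)}$, which tends to zero. Let $\Sep$ be the event that $|\sum_ih_iX_i|>\varepsilon$ for every nonzero $h\in\{-1,0,1\}^n$ with at most $g$ nonzero entries.

\begin{lemma}\label{lem:rest}
We have $P(\Sep)\to1$. Fix $m$, and let $B$ be a $\G$-measurable set such that, with probability tending to one, $B\subset\{|x|\le\varepsilon\}$ and $\vol(B)\le e^{C\ell}/N$. Among the proper tuples in $\Omega^m$ with $S(a^j)\in B$ for all $j$, let $Q_1$ be the number that are rich and $Q_0$ the number that are not. Then
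$$
E(Q_01_{\Sep}\mid\G)=o_p(1),\qquad E(Q_11_{\Sep^c}\mid\G)=o_p(1).
$$
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:clt}}\label{sec:pfmain}

Take $\lambda_n=\Lambda/\nu$. Let $\|\cdot\|_\circ$ be the norm computed from the rounded covariates, and let $R_\circ(a)$ be $R(a)$ with this norm in place of $\|\cdot\|$. The volume of a ball scales as the $p$th power of its radius. Assumption \ref{as:norm} therefore gives
\begin{equation}\label{eq:RR}
R(a)=R_\circ(a)\{1+o_p(1)\}\quad\text{uniformly in $a$}.
\end{equation}

Fix $y>0$, and let $B(y)$ be the $\|\cdot\|_\circ$-ball about zero of volume $y/\lambda_n$. The following bounds hold with probability tending to one. The volume of $B(y)$ is at most $e^{C\ell}/N$. Its Euclidean outer and inner radii differ by a factor $e^{o(n/p)}$, and the Euclidean unit ball has volume at least $n^{-p}$. Hence the $p$th power of the outer radius is at most $e^{o(n)}/N$. Since $N\ge e^{cn}$, we get
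\begin{equation}\label{eq:window}
B(y)\subset\{|x|\le\varepsilon\}.
\end{equation}

Let $\mathcal P_n$ consist of the points $(R_\circ(a),T(a))$, over retained allocations $a$, on the event $\Sep$. Let it be empty otherwise. For an interval $I\subset[0,y]$, the condition $R_\circ(a)\in I$ says that $S(a)$ lies in a $\G$-measurable subset of $B(y)$ of volume $|I|/\lambda_n$. Each proper $m$-tuple is retained with probability $\nu^{-m}$. Lemmas \ref{lem:rich} and \ref{lem:rest} thus give
\begin{equation}\label{eq:fact}
E\Big[\sum\prod_{j=1}^m1\{R_\circ(a^j)\in I_j\}e^{\ii t_jT(a^j)}\,\Big|\,\G\Big]
=\prod_{j=1}^m|I_j|e^{-\sigma^2t_j^2/2}+o_p(1).
\end{equation}
The sum is over ordered $m$-tuples of distinct allocations contributing to $\mathcal P_n$. The error is uniform over intervals $I_j\subset[0,y]$ and $|t_j|\le t_0$.

Place the experiments on one probability space. Every subsequence has a further subsequence along which these errors vanish almost surely, for all integers $m,y,t_0$. Fix such a realization of the rounded data. By L\'evy's continuity theorem, \eqref{eq:fact} implies that the joint factorial moments of the counts in disjoint continuity rectangles converge to those of independent Poisson variables. The rectangles may be unbounded in the second coordinate. By the method of moments, $\mathcal P_n$ converges to a unit-rate Poisson process on $[0,\infty)$ with independent $\mathcal N(0,\sigma^2)$ marks.

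The limiting points are distinct, and $P(\Sep)\to1$. By \eqref{eq:RR}, the first $k$ allocations in the orders of $R$ and $R_\circ$ therefore agree with probability tending to one. By \eqref{eq:dec} and \eqref{eq:window}, their errors $\sqrt n\{\hat\tau(a_{(j)})-\tau_n\}$ equal their marks up to $o_p(1)$. So the conditional law, given $\G$, of the bracketed terms in the theorem converges in probability to the stated nonrandom limit.

Finally, $\sqrt n(\tau_n-\tau)$ is asymptotically $\mathcal N(0,\sigma_\tau^2)$ by Lyapunov's theorem. It differs from a $\G$-measurable variable by $O(n^{-3/2})$, so it is asymptotically independent of the other terms. This proves the theorem. Adding the two components of the error gives the corollary. \qed

\subsection{Proof of Theorem \ref{thm:var}}

We first show that
\begin{equation}\label{eq:arm}
\Big\|n^{-1}\sumi\xi_i(A)\zeta_i\zeta_i^\T\Big\|_{\rm op}=o_p(1).
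\end{equation}
Fix $\eta$, take $L$ from Lemma \ref{lem:gram}, and define the $\G$-measurable function
$$
W(a)=\sup_{|v|=1}\Big|n^{-1}\sumi\xi_i(a)\min\{(v^\T\bar\zeta_i)^2,L\}\Big| .
$$
The map $x\mapsto\min(x^2,L)$ is $2\sqrt L$-Lipschitz. Symmetrization and contraction \citep[Lemma 6.3 and Theorems 4.4 and 4.12]{LT1991} give
$$
E_*W\le C\sqrt L\,n^{-1}\Big(\sumi|\bar\zeta_i|^2\Big)^{1/2}=O_p\{(\kappa p/n)^{1/2}\}=o_p(1).
$$
Changing one entry of $a$ changes $W$ by at most $CL/n$. By the bounded differences inequality, with probability tending to one, $P_*(W>\eta)\le\exp(-cn/\kappa^2)$. At most $C\sqrt nN\exp(-cn/\kappa^2)$ members of $\Omega$ then have $W>\eta$.

By Lemma \ref{lem:dens} with $m=1$, each of them has $S(a)\in B(y)$ with conditional probability at most $e^{C\ell}/N$. Since $\kappa^2\ell=o(n)$, with probability tending to one none of them does. Section \ref{sec:pfmain} shows that $P\{S(A)\in B(y)\}\to1-e^{-y}$. Letting $y$ grow gives $P\{W(A)>\eta\}\to0$. By Lemma \ref{lem:gram}, the norm in \eqref{eq:arm} is at most $W(A)+C\eta+o_p(1)$. As $\eta$ is arbitrary, \eqref{eq:arm} follows.

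By \eqref{eq:arm} and Lemma \ref{lem:gram}, the average of $\zeta_i\zeta_i^\T$ over either group differs from $\Gamma$ by $o_p(1)$ in operator norm. Hence $|\hat\beta-\beta|=o_p(1)$, the slope in the regression without interactions has norm $O_p(1)$, and $\hat V\to V$ in probability. Each regression estimator equals $\hat\tau-\hat b^\T S(A)/(ns)$, where $\hat b$ is one of these two slopes. Since $|S(A)|=o_p(1)$, the three estimators are equivalent.

With RSS the residual sum of squares, the formula for partitioned regression gives
$$
n\hat\sigma^2_\adj=\frac{{\rm RSS}/(n-p-2)}{s^2\{1-M(A)/n\}} .
$$
Here $M(A)=o_p(1)$ and $p=o(n)$. The convergence of the within-group matrices also gives
$$
{\rm RSS}/n=\min_b\big[\pi\Var\{Y(1)-X^\T b\}+(1-\pi)\Var\{Y(0)-X^\T b\}\big]+o_p(1).
$$
When $\pi=1/2$, the minimizer is $\beta$ and the minimum is $V/4$. \qed

\subsection{Proof of Theorem \ref{thm:poly}}\label{sec:pfpoly}

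The Mahalanobis distance is affine invariant. We may thus take $X=X(U)$ to be an orthonormal basis of the centered polynomials of degree at most $d$, with $p\le(d+1)^{d_0}$. For $v\ne0$, let $f=v^\T X(\cdot)/|v|$, a polynomial of variance one.

\emph{Moments.} Expansion in tensor Legendre polynomials gives $\|f\|_\infty\le(d+1)^{d_0}\|f\|_{L^2([0,1]^{d_0})}\le Cd^{d_0}$. Hence $|X|^2\le Cd^{2d_0}$ and $Ef(U)^4\le Cd^{2d_0}$.

\emph{The characteristic function.} The oscillation of $f$ on the cube is at least $2$. So some partial derivative $f'=\partial_jf$ has supremum norm $K\ge2/d_0$. By Markov's inequality for polynomials, every partial derivative of $f'$ is bounded by $2d^2K$. Thus $K/2\le|f'|\le K$ on a subcube of side $\varsigma=1/(4d_0d^2)$.

Consider a uniform point on a segment crossing this subcube in direction $j$. After a shift, $f/(K\varsigma)$ at this point is a variable $\eta\in[0,1]$ with density at most $2$. For $x>0$ and any $\theta$, the set of $\eta\in[0,1]$ for which $x\eta-\theta$ is within $\min(x,1)/20$ of $2\varpi\mathbb Z$ has length at most $1/4$. Hence $E\{1-\cos(x\eta-\theta)\}\ge c\min(x^2,1)$. Take $x=|v|K\varsigma$ and use the lower bound on the density of $U$. For $|v|\ge1$, this gives
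$$
1-|Ee^{\ii v^\T X}|=\min_\theta E\{1-\cos(v^\T X-\theta)\}\ge c\varsigma^{d_0}d^{-4}.
$$
We may therefore take $\kappa=Cd^{2d_0+4}$.

\emph{The density.} This step uses only the upper bound on the density of $U$. Let $\psi(v)=\int_{[0,1]^{d_0}}\exp\{\ii v^\T X(x)\}dx$. We use the inequality of \citet{BG1973}: a polynomial $P$ of degree at most $d$ satisfies $\|P\|_\infty\le\{4d_0/\vol(F)\}^d\sup_F|P|$ for every measurable subset $F$ of the cube. It shows that $\{|f'|\le\epsilon K\}$ has volume at most $4d_0\epsilon^{1/d}$, for $0<\epsilon\le1$.

On each line in direction $j$, the complement of this set splits into at most $2d$ intervals on which $f'$ is monotone and of constant sign. Integration by parts bounds the integral of $e^{\ii|v|f}$ over each interval by $4/(|v|\epsilon K)$. Taking $\epsilon=|v|^{-1/2}$ gives $|\psi(v)|\le8d_0d\,|v|^{-1/(2d)}$ for $|v|\ge1$. With $q=2d(p+1)$, we obtain $\int|\psi|^q\le(Cd)^q$. The law of $X$ is at most $C$ times the measure whose Fourier transform is $\psi$. Its $q$-fold convolution therefore has a density bounded by $D=(Cd)^q$, after enlarging $C$.

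It follows that $\ell=O(d^{2d_0+1}\log n)$ and $(\kappa^2+q)\ell=O(d^{6d_0+9}\log n)=o(n)$. Also $\kappa p^2=O(d^{4d_0+4})=o(n)$. All the assumptions hold.

Let $m_1(U)$ and $m_0(U)$ be the conditional means of the potential outcomes. Polynomials are dense in $L^2$, so $X^\T\beta$ converges in $L^2$ to the centered version of $(1-\pi)m_1+\pi m_0$. Substitution in the formula for $V$ gives $V\to V_{\rm eff}$. Apply Corollary \ref{cor:clt} and Theorem \ref{thm:var}. \qed

\subsection{Proof of Theorem \ref{thm:fail}}

Consider the event that each of the three values occurs between $n/4$ and $2n/5$ times, and that $1$ and $\sqrt2$ both occur an odd number of times. Its probability tends to $1/4$. Let $D_0,D_1,D_2$ be the treated-minus-control counts at $0,1,\sqrt2$. The criterion is proportional to $|D_1+\sqrt2D_2|$, and $\hat\tau=2D_1/n$.

Starting from $(1,1)$, the map $(x,y)\mapsto(3x+4y,2x+3y)$ generates odd solutions of $x^2-2y^2=-1$. Each step increases $x$ by a factor of at most $7$, so some solution has $n/28\le x\le n/4$. On our event, $(D_0,D_1,D_2)=(y-x,x,-y)$ has the right parities, sums to zero, and is feasible. Its imbalance is $1/(x+\sqrt2y)\le28/n$.

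At the optimum $D_1$ is odd, so $D_1^2-2D_2^2$ is a nonzero integer. Therefore
$$
1\le|D_1+\sqrt2D_2|\,|D_1-\sqrt2D_2|\le\frac{28}{n}\Big(2|D_1|+\frac{28}n\Big).
$$
For large $n$ this forces $|D_1|\ge n/60$, and hence $|\hat\tau|\ge1/30$.

On the same event, the variance of $X$ within each group is bounded away from zero, so all fitted slopes are bounded. The covariate means differ by $O(n^{-2})$. Both regression estimators thus equal $\hat\tau+O(n^{-2})$. \qed

\subsection{Proof of Corollary \ref{cor:str}}

The estimation error is
$$
\sum_k\frac{n_{[k]}}n(\hat\tau_{[k]}-\tau_{[k]})+\sum_k\Big(\frac{n_{[k]}}n-p_{[k]}\Big)\tau_{[k]}.
$$
Given the stratum labels, the strata are independent samples, and Corollary \ref{cor:clt} applies to each. Thus $\sqrt n$ times the first sum has conditional limit $\mathcal N(0,\sum_kp_{[k]}V_{[k]})$. The second sum is a function of the labels. By the central limit theorem, it contributes an independent normal term with variance $\sum_kp_{[k]}(\tau_{[k]}-\tau)^2$. \qed

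\subsection{Proof of Lemma \ref{lem:gram}}

The bound on the maximum follows from Assumption \ref{as:mom}. Choose $1\le K_n=o(n/\log n)$ with $P(\max_i|\zeta_i|^2>K_n)\to0$, so that $P(|\zeta|^2>K_n)=o(1/n)$. For unit $v$ we have $E(v^\T\zeta)^4\le C_1\kappa$. By the Cauchy--Schwarz inequality, truncation at $|\zeta|^2\le K_n$ changes $\Gamma$ by $o\{(\kappa/n)^{1/2}\}$ in operator norm. For the truncated vectors, the matrix Bernstein inequality \citep[Theorem 1.4]{Tropp2012} bounds the probability of a fixed deviation by $2(p+3)\exp(-cn/K_n)\to0$. This proves the second claim.

For the third, write $(x^2-L)_+=x^2-\min(x^2,L)$. The averages of the first term converge uniformly in $v$ by the second claim. By symmetrization and contraction, the averages of the second term deviate from their means by $O_p\{(Lp/n)^{1/2}\}=o_p(1)$, uniformly in $v$. Moreover, $E\{(v^\T\zeta)^2-L\}_+\le C_1\kappa/L=\eta$. Rounding changes all these averages by $O_p(n^{-2})$. \qed

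\subsection{Proof of Lemma \ref{lem:dens}}

With probability tending to one, all $\zeta_i$ lie in $[-n,n]^{p+3}$. This cube meets at most $K=(3n^4)^{p+3}$ rounding cells. The probability that some unit falls in one of these cells having mass below $1/(n^2K)$ is at most $1/n$. Outside these events, the conditional law of every $X_i$ is at most $n^2K$ times the law of $X$. A sum of $q$ of them therefore has a density bounded by $(n^2K)^qD\le e^{C\ell}$.

For the second claim, choose a block of $q$ units outside $F$ for each of the $m$ patterns, and condition on all other units. Then $(S(a^j))_{j\le m}$ is a translate of $\Xi\otimes I_p$ applied to the $m$ independent block sums. Here $\Xi$ is the matrix of the chosen patterns. Since $ns\,\Xi$ is a nonsingular integer matrix,
\begin{equation}\label{eq:det}
|\det\Xi|^{-p}\le n^{mp}\le e^{m\ell}.
\end{equation}
The claim follows by a change of variables. \qed

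\subsection{Proof of Lemma \ref{lem:central}}

The function $\rho$ is smooth and even, with $\rho(0)=0$ and $|\rho''(x)-1|\le C\min(x^2,1)$. For $|w|\le2\delta$ and $|v|=1$, Lemma \ref{lem:gram} gives
$$
\frac1n\sumi|\rho''(w^\T\bar\zeta_i)-1|(v^\T\bar\zeta_i)^2
\le\frac{CL}n\sumi(w^\T\bar\zeta_i)^2+C\eta+o_p(1)\le C\eta+o_p(1),
$$
because $L\delta^2\to0$. Hence the Hessian of $w\mapsto\sum_i\rho(w^\T\bar\zeta_i)$ is $n\{\Gamma+o_p(1)\}$ in operator norm, uniformly on $|w|\le2\delta$. Take $w=(u^\T,0,0)^\T+t\gamma/\sqrt n$ and use \eqref{eq:orth}. Uniformly for $|u|\le\delta$ and bounded $t$,
\begin{equation}\label{eq:hess}
\nabla_u^2H=n\{I+o_p(1)\},\qquad|\nabla_u\partial_tH|=o_p(\sqrt n),\qquad\partial_t^2H=\sigma^2+o_p(1).
\end{equation}
The middle relation is where the orthogonality of the transformed outcomes enters. The first gives $H(u,0)=n|u|^2\{1+o_p(1)\}/2$. Since $n\delta^2/p\to\infty$, this proves the formula for $J$.

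Let $\mu$ be the probability measure on $\{|u|\le\delta\}$ with density $e^{-H(u,0)}/J$. It is symmetric. With probability tending to one, its potential has Hessian at least $(n/2)I$ on this convex set. Such a measure satisfies, for smooth $F$,
\begin{equation}\label{eq:BL}
\Var_\mu F\le\frac2nE_\mu|\nabla F|^2,\qquad E_\mu e^{F-E_\mu F}\le\exp\big(\sup|\nabla F|^2/n\big);
\end{equation}
see \citet{BL1976} and \citet{BobL2000}.

By \eqref{eq:hess},
$$
H(u,t)=H(u,0)+tF(u)+\sigma^2t^2/2+o_p(1),
$$
where $F(u)=\partial_tH(u,0)$ is odd and has gradient $o_p(\sqrt n)$. By \eqref{eq:BL} and Jensen's inequality, $E_\mu e^{-tF}$ and $E_\mu e^{-2tF}$ tend to one. Consequently, in probability and uniformly for bounded $t$,
\begin{equation}\label{eq:L2}
e^{H(u,0)-H(u,t)}-e^{-\sigma^2t^2/2}\to0\quad\text{in }L^2(\mu).
\end{equation}
This also proves the $O_p(J)$ bound.

Applied to linear functions, \eqref{eq:BL} gives $E_\mu(u^\T z_i)^4\le C|z_i|^4/n^2$ and
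$$
\mu\Big(\max_i|u^\T z_i|>1/4\Big)\le2n\exp\Big\{-\frac{n}{64\max_i|z_i|^2}\Big\}=o_p(1).
$$
Also $\max_i|b_i|=o_p(1)$. Put $\vartheta=\chi\arg\varphi$ and $\Theta(u,t)=\sum_i\vartheta(u^\T z_i+tb_i)$. Outside a set of $\mu$-measure $o_p(1)$, the product in the lemma equals $e^{-H(u,t)+\ii\Theta(u,t)}$. Everywhere, its modulus is at most $e^{-H(u,t)}$. In view of \eqref{eq:L2}, it remains to show that $E_\mu|\Theta(u,t)|=o_p(1)$.

The function $\vartheta$ is odd, compactly supported, and smooth jointly in its argument and $\pi$. It has $\vartheta'(0)=0$, and it vanishes identically at $\pi=1/2$. So $|\vartheta'(x)|\le C|1-2\pi|x^2$. Let
$$
\Delta=(1-2\pi)^2n^{-2}\sumi|z_i|^4=O_p\{(1-2\pi)^2\kappa p^2/n\}=o_p(1).
$$
With probability tending to one, $\sum_iz_iz_i^\T\preceq2nI$. Since $\Theta(\cdot,0)$ is odd, \eqref{eq:BL} then gives
$$
E_\mu\Theta(u,0)^2\le4\sumi E_\mu\vartheta'(u^\T z_i)^2\le C\Delta .
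$$
The mean value theorem and the Cauchy--Schwarz inequality give
$$
E_\mu|\Theta(u,t)-\Theta(u,0)|\le C\Big(\Delta\sumi b_i^2\Big)^{1/2}+C\sumi|b_i|^3=o_p(1),
$$
because $\sum_ib_i^2=\sigma^2+o_p(1)$. \qed

\subsection{Proof of Lemma \ref{lem:rich}}

Write $u_j=(\theta_j,v_j)\in[-\varpi s,\varpi s]\times\mathbb R^p$ and $\mathbf u=(u_1,\dots,u_m)$. Define
$$
\Phi(\mathbf u)=E_*E\Big[1\{\text{rich}\}\exp\Big\{\ii\sum_{j=1}^m\sumi\xi_i(a^j)(u_j^\T Z_i+t_jb_i)\Big\}\,\Big|\,\G\Big].
$$
Averaging over $\theta_j$ imposes the constraint $a^j\in\Omega$. The left side of the lemma is a complex measure evaluated at $B_1\times\dots\times B_m$. If $\Phi$ is integrable, this measure has density
\begin{equation}\label{eq:inv}
(\alpha_n/\omega)^m\int\Phi(\mathbf u)\,e^{-\ii\sum_jv_j^\T x_j}\,d\mathbf u .
\end{equation}
It suffices to show that the integral is $J^m\{\exp(-\sigma^2\sum_jt_j^2/2)+o_p(1)\}$, uniformly over $|x_j|\le1$. Note that $J\ge e^{-C\ell}$ with probability tending to one.

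\emph{Integrability.} Let $\phi_i$ be the conditional characteristic function of $X_i$ given $\G$, and put
$$
\Psi(\mathbf u)=E_*\Big[1\{\text{rich}\}\prod_{i\in\mathcal I}\Big|\phi_i\Big(\sum_j\xi_i(a^j)v_j\Big)\Big|\Big],\qquad
\psi_i(\mathbf u)=E\Big\{\prod_j\varphi(u_j^\T Z_i+t_jb_i)\,\Big|\,\bar\zeta_i\Big\}.
$$
Richness depends only on the units in $\mathcal I$, so $|\Phi|\le\Psi\prod_{i\notin\mathcal I}|\psi_i|$.

For a rich tuple, choose $m$ linearly independent patterns and, for each, two disjoint blocks of $q$ units in $\mathcal I$. Bound all other factors in $\Psi$ by one. By Lemma \ref{lem:dens} and Plancherel's theorem, the squared modulus of the characteristic function of each block sum has integral at most $e^{C\ell}$. Apply the Cauchy--Schwarz inequality to the two families of blocks, change variables, and use \eqref{eq:det}. With probability tending to one, this gives $\int\Psi\le e^{C\ell}$. In particular, \eqref{eq:inv} is justified.

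\emph{The region where some $|u_j|>\delta$.} Let $\phi$ be the unconditional characteristic function of $X$. The inequality $1-|\phi(2v)|^2\le4\{1-|\phi(v)|^2\}$ and Assumption \ref{as:smooth} give $1-|\phi(v)|\ge\min(|v|^2,1)/(8\kappa)$. For $|\theta|\le\varpi$, the triangle inequality in $L^2$ also gives
$$
E\{1-\cos(\theta+v^\T X)\}=\tfrac12E|e^{\ii(\theta+v^\T X)}-1|^2\ge\tfrac12(2|\theta|/\varpi-|v|)_+^2 .
$$
Use the first bound if $|v|\ge|\theta|/\varpi$, and the second otherwise. After rescaling by $s$, we obtain $E\sin^2\{u_j^\T Z/(2s)\}\ge c\delta^2/\kappa$ whenever $|u_j|>\delta$.

Now $|\varphi(x)|^2=1-4s^2\sin^2\{x/(2s)\}$, and $\sin^2(x+x')\ge\frac12\sin^2x-x'^2$. Since $Eb_i^2\le C/n$, throughout this region
$$
E\sup_{|t_1|,\dots,|t_m|\le t_0}|\psi_i(\mathbf u)|\le1-c\delta^2/\kappa+C/n .
$$
The $\psi_i$ with $i\notin\mathcal I$ are independent of each other and of $\Psi$. Condition on the rounded data in $\mathcal I$, and apply Fubini's theorem and Markov's inequality. The integral of $\sup_t|\Phi|$ over the region is $O_p\{\exp(C\ell-cn\delta^2/\kappa)\}$. By \eqref{eq:tune}, this is $o_p(J^m)$.

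\emph{The region where all $|u_j|\le\delta$.} This region has bounded volume. By \eqref{eq:poor}, $|\Phi-\prod_{i=1}^n\psi_i|\le e^{-cn}$, which contributes $o_p(J^m)$. Since $|\varphi'|\le1$, each $\psi_i$ is within $n^{-2}$ of $\prod_j\varphi(u_j^\T z_i+t_jb_i)$ for large $n$. The modulus of the latter product is at most $\exp\{-\sum_j\rho(u_j^\T z_i+t_jb_i)\}$, and this bound is at least $2^{-m}$. Therefore
$$
\Big|\prod_{i=1}^n\psi_i-\prod_{j=1}^m\prod_{i=1}^n\varphi(u_j^\T z_i+t_jb_i)\Big|
\le\big\{(1+2^mn^{-2})^n-1\big\}\prod_{j=1}^me^{-H(u_j,t_j)} .
$$
By Lemma \ref{lem:central}, the right side has integral $o_p(J^m)$. Also $e^{-\ii\sum_jv_j^\T x_j}=1+O(\delta)$ on the region. The remaining integral factorizes over $j$, and Lemma \ref{lem:central} evaluates each factor as $J\{e^{-\sigma^2t_j^2/2}+o_p(1)\}$. \qed

\subsection{Proof of Lemma \ref{lem:rest}}

For every $x$, Assumption \ref{as:smooth} gives
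$$
P(|X-x|\le\varepsilon)^q\le P(|X_1+\dots+X_q-qx|\le q\varepsilon)\le CD(q\varepsilon)^p\le e^{-cn}.
$$
The definition of $\Sep$ involves at most $(2n+1)^g=e^{o(n/q)}$ vectors $h$. For each, condition on all but one of the units in its support. This shows that
$$
\Pi=\sum_hP\Big(\Big|\sumi h_iX_i\Big|\le\varepsilon\,\Big|\,\G\Big)
$$
has mean at most $e^{-cn/q}$. Hence $P(\Sep)\to1$.

\emph{Rich tuples outside $\Sep$.} For a rich tuple and any such $h$, every pattern occurs at least $g\ge q$ times outside the support of $h$. Apply Lemma \ref{lem:dens} with $F$ equal to this support, and sum over tuples and over $h$. With probability tending to one,
$$
E(Q_11_{\Sep^c}\mid\G)\le N^me^{C\ell}\vol(B)^m\,\Pi\le e^{C\ell}\,\Pi .
$$
This is $o_p(1)$ because $q\ell=o(n)$.

\emph{Other tuples on $\Sep$.} Suppose that $\Sep$ holds and that a proper tuple has all $S(a^j)\in B$. Then
\begin{equation}\label{eq:sep}
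\text{$a^j-a^{j'}$ and, if $\pi=1/2$, $a^j+a^{j'}-1$ have more than $g$ nonzero entries for $j\ne j'$.}
\end{equation}
Otherwise one of these vectors would be an $h$ with $|\sum_ih_iX_i|\le2s\varepsilon\le\varepsilon$. It is thus enough to consider tuples that satisfy \eqref{eq:sep} and are not rich.

Call a pattern \emph{heavy} if it occurs at least $q$ times among the $n$ units. Fewer than $2^mq$ units have other patterns, and $2^mq\le g$ for large $n$. Let the heavy patterns span a space of dimension $l\ge1$. After reordering the tuple, the projection onto the first $l$ coordinates is injective on this space. Lemma \ref{lem:dens}, applied to $(a^1,\dots,a^l)$, shows that all $S(a^j)$ lie in $B$ with conditional probability at most $e^{C\ell}N^{-l}$.

We claim that $(a^1,\dots,a^l)$ is not rich. For $l=m$ this is our hypothesis. Suppose that $l<m$ and that the subtuple is rich. Each of its $2^l$ patterns then occurs at least $2^mq$ times, and so is the projection of a heavy pattern. On the heavy patterns, coordinate $l+1$ is a linear function $\sum_{j\le l}c_jx_j$ of the first $l$ coordinates. This function therefore maps $\{-\pi/s,(1-\pi)/s\}^l$ into $\{-\pi/s,(1-\pi)/s\}$.

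Two nonzero coefficients would produce at least three values, and zero is not an allowed value. So exactly one $c_j$ is nonzero. It equals $1$, or it equals $-1$ and $\pi=1/2$. Hence $a^{l+1}$ agrees with $a^j$, or with its mirror image, at every unit with a heavy pattern. This contradicts \eqref{eq:sep} and proves the claim.

By \eqref{eq:poor}, there are at most $N^le^{-cn}$ choices for $(a^1,\dots,a^l)$. The rest of the tuple is determined by a map from $l$-patterns to $m$-patterns, together with a list of fewer than $2^mq$ exceptional units and their patterns. There are at most $e^{Cq\log n}\le e^{C\ell}$ such completions. Sum over $l$ and over the $m!$ orderings. With probability tending to one,
$$
E(Q_01_{\Sep}\mid\G)\le\sum_{l=1}^mN^le^{-cn}\,e^{C\ell}N^{-l}=m\,e^{C\ell-cn}\to0 .
$$
This completes the proof. \qed

\end{document}
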